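# Distributed Source Coding over Abelian Groups: A Larger Rate Region and the Exact Subgroup Penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krithivasan and Pradhan gave an inner bound, based on abelian group codes, for distributed source coding with a joint distortion criterion. We give a single-letter inner bound that strictly contains theirs. It also contains the later bound based on quasi group codes, and on the quaternary example of that work it lowers the sum rate from 3.34 to less than 3 bits. We then ask whether the rate penalty that subgroups cause in these bounds can be removed by some other code. It cannot. Suppose the decoder wants the difference $Z$ of two symmetric sources over a finite abelian group, and $Z$ has full support. If one encoder operates at the Körner–Marton rate $H(Z)$, we determine the least rate of the other encoder over all codes. Over $\mathbb Z_{p^r}$ it is exactly the penalized rate of Krithivasan and Pradhan. It follows that the Körner–Marton theorem holds for all distributions on a finite abelian group if and only if the exponent of the group is squarefree. The converse combines a new entropy inequality with the polynomial Freiman–Ruzsa theorem.

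## 1 Introduction

Körner and Marton [2] showed that the modulo-2 sum $Z$ of two sources can be recovered from separate descriptions of rate $H(Z)$ each. Krithivasan and Pradhan [1] extended this idea to arbitrary sources and distortion measures. They quantize the sources, embed the reconstruction function in an abelian group, and transmit one cyclic digit at a time. When a digit lies in $\mathbb Z_{p^r}$ with $r\ge2$, every subgroup imposes a constraint of its own. Over $\mathbb Z_4$, for instance, both encoders are charged
$$\max\{H(Z),\,2H(Z\mid Z \bmod 2)\}.$$

We address two questions: how far the bound can be improved, and how much of this penalty belongs to the problem itself.

Theorem 1 is a new inner bound for the general problem. It has the form of the Berger–Tung bound, with each entropy replaced by a minimum over subgroups. It contains the region of [1], and for some sources it has points outside the closed convex hull of that region, taken over all auxiliary variables and groups.

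Theorem 2 is a converse for symmetric sources that holds for arbitrary encoders. It shows that Theorem 1 gives the two corner points of the optimal rate region over every finite abelian group, and it decides exactly when $(H(Z),H(Z))$ is achievable. In particular, the natural penalty-free version of the theorem of [1] is false. When a penalty is present, we determine the excess of the optimal sum rate over $2H(Z)$ only up to a constant factor.

*Prior Work:* Ahlswede and Han [5] combined linear codes with unstructured quantization. Wagner, Kelly and Altuğ [4] improved the Berger–Tung bound [3] for sources with a common component, and we use their theorem directly. Como and Fagnani [6] studied the capacity of group codes over symmetric channels. Sahebi and Pradhan [7] analyzed random homomorphisms of general abelian groups, and our ensemble extends their kernel ensemble. Heidari, Shirani and Pradhan [8, 9] reduced the penalty for sums over $\mathbb Z_{p^r}$ with quasi group codes. Theirs are the best rates we know of for that problem. Lim et al. [10] developed simultaneous decoding of nested linear codes, and Shirani and Pradhan [18] used short quantizers on nearly common components. We make no formal comparison with these last two regions.

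On the converse side, Nair and Wang [11] gave conditions under which the classical schemes are optimal for modulo sums. Tsujino and Watanabe [12] settled when Slepian–Wolf coding is optimal in the binary case. We know of no earlier result showing that the subgroup penalty applies to unrestricted codes. Our main external tool is the theorem of Gowers, Green, Manners and Tao [13]. Additive combinatorics has been used in related ways for Reed–Muller codes [14], for linear computation over fields [15], and, through $\mathbb Z_4$, for parallel repetition [16].

Section 2 states the problem and the known bounds, and Section 3 collects the facts we need about groups. Section 4 explains the ideas over $\mathbb Z_4$. Section 5 contains the definitions and three lemmas, and Section 6 the two theorems. Special cases and examples follow in Sections 7 and 8, and Section 9 concludes. The longer proofs are in the appendix.

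Logarithms are binary, and $h$ is the binary entropy function. Bold letters denote sequences of length $n$. For a subgroup $K$ we write $[A]_K=A+K$, applied to sequences letter by letter. Over $\mathbb Z_{p^r}$, $[A]_i$ is $A \bmod p^i$.

## 2 Problem Definition and Known Results

Let $(X,Y)$ be a memoryless source on finite alphabets, and let $d(x,y,\hat z)$ be a finite nonnegative distortion measure.

**Definition 1.** The triple $(R_1,R_2,D)$ is *achievable* if there are encoders $f_n(\mathbf X)$ and $g_n(\mathbf Y)$, taking at most $2^{n(R_1+o(1))}$ and $2^{n(R_2+o(1))}$ values, and decoders whose expected distortion per letter is at most $D+o(1)$.

The achievable set is closed and convex. Let $X_0$ be a function of $X$ that is also a function of $Y$. A *test channel* is a triple $(Q,U,V)$ of finite random variables with joint law $P_{XY}P_{Q|X_0}P_{U|XQ}P_{V|YQ}$. If $X_0$ is constant, $Q$ is a time-sharing variable.

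**Fact 1** ([3, 4]). For every test channel and every map $\psi$, the triples satisfying
$$R_1\ge I(X;U|V,Q),\qquad R_2\ge I(Y;V|U,Q),\qquad R_1+R_2\ge I(X,Y;U,V,Q)$$
and $D\ge \mathbb E\,d(X,Y,\psi(U,V,Q))$ are achievable.

For $A$ with values in $\mathbb Z_{p^r}$, put
$$\overline H(A|S)=\max_{0\le i<r}\frac{r}{r-i}H(A\mid [A]_i,S),\qquad \underline H(A|S)=\min_{1\le i\le r}\frac ri H([A]_i\mid S).$$
Then $\underline H\le H\le\overline H$. Let $U-X-Y-V$ be a Markov chain, with $U,V$ in a direct sum of cyclic groups of prime power order. Number the digits $U_j,V_j$ in decoding order, and let $\tilde Z_j=U_j+V_j$. We denote by $\mathcal{RD}_{KP}$ the closed convex hull of all triples satisfying
$$R_1\ge\sum_j\Big[\min\{\overline H(\tilde Z_j|\tilde Z_{<j}),\ \overline H(U_j|\tilde Z_{<j})\}-\underline H(U_j|X,U_{<j})\Big],\tag{1}$$
the same inequality for $(R_2,V,Y)$, and $D\ge\mathbb E\,d(X,Y,\psi(U+V))$ for some $\psi$.

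This set contains the region of [1, Theorem 1]. That theorem has $\min\{H,\ r|H-\log p^{r-1}|^+\}$ in place of $\underline H$, which is no larger because $H([A]_i|S)\ge H(A|S)-(r-i)\log p$. We compare with the sharper form, which reflects later covering bounds [7].

**Fact 2** (quasi group codes [8, Theorem 1]). Let $X,Y$ take values in $\mathbb Z_{p^r}$, and let $Z=X+Y$. Let $W_1-Q-W_2$ be a Markov chain with $W_1,W_2\in\mathbb Z_{p^r}$, and put $W=W_1+W_2$. If $t\ge0$ satisfies
$$H(Z|[Z]_i)+tH(W|[W]_i,Q)\le(r-i)\log p\qquad(0\le i<r),\tag{2}$$
then $Z$ can be recovered at the rates $R_l=r\log p-tH(W_l|Q)$, $l=1,2$.

**Definition 2.** In the *symmetric problem* over a nontrivial finite abelian group $G$, $X$ is uniform on $G$, $Z$ is independent of $X$, and $Y=X+Z$. The decoder reconstructs $Z$ under Hamming distortion. We write $\mathcal R(Z)$ for the set of rate pairs achievable with $D=0$.

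Negating $X$ turns the difference into a sum. The case $G=\mathbb Z_2$ is the problem of [2].

## 3 Characters and Approximate Subgroups

Let $\mathbb T=\mathbb R/\mathbb Z$. A character of a finite abelian group $G$ is a homomorphism $G\to\mathbb T$. We use two standard facts.

- An element lies in a subgroup $N$ if and only if every character vanishing on $N$ vanishes on it.
- The order of a finite subgroup of $\mathbb T^t$ equals the index of its annihilator in $\mathbb Z^t$.

The entropic Ruzsa distance between two group-valued random variables is
$$d_R[A;B]=H(A'-B')-\tfrac12H(A)-\tfrac12H(B),$$
where $A',B'$ are independent copies of $A,B$. It is symmetric and satisfies the triangle inequality (see [13]). If $U_C$ is uniform on a subgroup $C$, then
$$d_R[A;U_C]=H([A]_C)+\tfrac12\big(\log|C|-H(A)\big).\tag{3}$$

**Fact 3** ([13, Theorem 1.3]). There is an absolute constant $c$ with the following property. If $A,B$ take values in a finite abelian group annihilated by $m$, then some subgroup $C$ satisfies
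$$d_R[A;U_C],\ d_R[B;U_C]\le c\,m^3\,d_R[A;B].$$

## 4 Motivation of the Coding Scheme

This section is informal. Consider the symmetric problem over $\mathbb Z_4$, and put $a=H([Z]_1)$ and $b=H(Z|[Z]_1)$. Suppose that $b>a$. A parity check matrix needs $nb$ rows to separate sequences that agree modulo 2, so each syndrome costs $2nb$ bits.

The two syndromes differ by the syndrome of $\mathbf Z$, whose entropy is at most $n(a+b)$. They can therefore be compressed again by Slepian–Wolf coding, which gives the rates $(2b,\,a+b)$. In general we use the syndromes of the quantized sources as auxiliary variables in Fact 1. What is needed is a single-letter formula for their entropies.

For the converse, suppose the second encoder has rate $H(Z)$. Then its message $g(\mathbf X+\mathbf Z)$ is nearly determined by $f(\mathbf X)$ and $\mathbf Z$. We show that the first encoder must then have enough rate to describe translates of $g$ by uniformly random vectors as well. Finitely many such translates form a nearly translation invariant partition of $G^n$. By Fact 3, this partition is close to the set of cosets of a subgroup, and a subgroup must pay the penalty.

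## 5 Definitions

**Definition 3.** A *weight* on $G$ assigns a number $w_N\ge0$ to each subgroup $N\le G$. For $t\in\{1,2\}$ and $K\le G^t$, let $e_N(K)$ be the index in $\mathbb Z^t$ of
$$\{c\in\mathbb Z^t:\ c_1k_1+\dots+c_tk_t\in N\ \text{ for all }k\in K\}.$$
For $t=1$ this is the exponent of $(K+N)/N$. Put $\lambda(K)=\sum_Nw_N\log e_N(K)$. For $A$ with values in $G^t$, define
$$H_w(A|S)=\min_{K\le G^t}\big\{H([A]_K|S)+\lambda(K)\big\}.\tag{4}$$

**Definition 4.** The random homomorphism $\phi$ on $G^n$ consists of $\lceil nw_N\rceil$ uniformly random characters of $(G/N)^n$ for each $N$. These are independent of each other and of all other variables. On a pair of sequences, $\phi$ acts on each member.

**Lemma 1.** Let $(\mathbf A,\mathbf S)$ consist of $n$ independent copies of $(A,S)$.

(a) $H(\phi(\mathbf A)|\mathbf S,\phi)=nH_w(A|S)+o(n)$.

(b) $H([\mathbf A]_K|\phi(\mathbf A),\mathbf S,\phi)=o(n)$ if and only if $K$ contains a minimizer in (4).

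**Proof:** See Appendix A.

When the condition in (b) holds, we call $[A]_K$ *recoverable*. For example, let $G=\mathbb Z_{p^r}$ and put weight $\ell/\log p^r$ on $N=\{0\}$ only. We call this a syndrome of rate $\ell$. Then
$$H_w(A|S)=\min_{0\le i\le r}\Big\{H([A]_i|S)+\frac{r-i}{r}\,\ell\Big\}.\tag{5}$$
Consequently
$$A\text{ is recoverable if }\ell\ge\overline H(A|S),\qquad\text{and}\qquad H_w(A|S)\ge\min\{\ell,\underline H(A|S)\}.\tag{6}$$

**Definition 5.** Let $Z$ take values in $G$, and let $q$ range over the divisors of the exponent of $G$. Define
$$\rho(Z)=\min\Big\{\sum_qv_q\log q:\ v_q\ge0,\ \ \sum_qv_q\log e_{qG}(K)\ge H(Z|[Z]_K)\ \text{ for all }K\le G\Big\}.\tag{7}$$

This finite linear program is a source coding counterpart of the group capacities in [6, 7]. Taking $K=G$ shows that $\rho(Z)\ge H(Z)$.

The next two lemmas concern the symmetric problem. The vectors $\mathbf T,\mathbf T_1,\mathbf T_2,\dots$ are uniform on $G^n$, and are independent of each other and of the source.

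**Lemma 2.** There is a constant $C_G$, depending only on $G$, such that for every $n$ and every map $\Phi$ on $G^n$,
$$n\rho(Z)\le H(\Phi(\mathbf X))+C_G\Big[H(\Phi(\mathbf X+\mathbf T)\mid\Phi(\mathbf X),\mathbf T)+H(\mathbf Z\mid\mathbf X,\Phi(\mathbf X+\mathbf Z))\Big].$$

**Proof:** See Appendix B.

**Lemma 3.** Suppose $P_Z$ has full support. There is an $s_0$, depending only on $P_Z$, such that for all $n,k\ge1$, all integers $s\ge s_0$ and all maps $f,g$ on $G^n$,
$$H\big(g(\mathbf X+\mathbf T_1),\dots,g(\mathbf X+\mathbf T_k)\mid\mathbf T_1,\dots,\mathbf T_k\big)\le H(f(\mathbf X))+s^{3s^3}H(g(\mathbf X+\mathbf Z)\mid f(\mathbf X),\mathbf Z)+\frac{3kn\log|G|}{s}.$$

**Proof:** See Appendix C.

## 6 The Coding Theorem and Its Converse

**Theorem 1.** Let $(Q,U,V)$ be a test channel with $U,V$ in a finite abelian group $G$. Let $w$ be a weight, and let $K\le G^2$ attain the minimum in $H_w(U,V|Q)$. For any map $\psi$, every triple satisfying
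$$\begin{aligned}
R_1&\ge H_w(U,V|Q)-H_w(V|Q)-H_w(U|X,Q),\\
R_2&\ge H_w(U,V|Q)-H_w(U|Q)-H_w(V|Y,Q),\\
R_1+R_2&\ge I(X_0;Q)+H_w(U,V|Q)-H_w(U|X,Q)-H_w(V|Y,Q),\\
D&\ge\mathbb E\,d\big(X,Y,\psi([U,V]_K,Q)\big)
\end{aligned}$$
is achievable. Hence so is the closed convex hull $\mathcal{RD}_{\rm new}$ of all such triples.

**Proof:** Fix $\delta>0$. Let $\phi'$ consist of $\lceil n\delta\rceil$ independent uniform characters of $(G^2/K)^n$. Define
$$Q'=(\mathbf Q,\phi,\phi'),\qquad U'=\big(\phi(\mathbf U),\,\phi'([\mathbf U,\mathbf 0]_K)\big),\qquad V'=\big(\phi(\mathbf V),\,\phi'([\mathbf 0,\mathbf V]_K)\big).$$
This is a test channel for the source whose letters are the blocks $(\mathbf X,\mathbf Y)$, and we apply Fact 1 to it. By the Markov structure, the three rate bounds per block are
$$\begin{gathered}
H(U',V'|Q')-H(V'|Q')-H(U'|\mathbf X,Q'),\\
H(U',V'|Q')-H(U'|Q')-H(V'|\mathbf Y,Q'),\\
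nI(X_0;Q)+H(U',V'|Q')-H(U'|\mathbf X,Q')-H(V'|\mathbf Y,Q').
\end{gathered}$$
Deleting the components that involve $\phi'$ changes each entropy by $O(n\delta+1)$. By Lemma 1(a), the bounds per source letter therefore agree with those of the theorem up to $O(\delta)+o(1)$.

It remains to reconstruct $\mathbf B=[\mathbf U,\mathbf V]_K$. Let $\Omega=(\phi(\mathbf U),\phi(\mathbf V),\mathbf Q,\phi)$. Lemma 1(b) gives $H(\mathbf B|\Omega)=o(n)$. The list
$$\{\mathbf b:\ P(\mathbf b|\Omega)\ge2^{-n\delta/2}\}$$
has at most $2^{n\delta/2}$ members. By Markov's inequality, it contains $\mathbf B$ with probability $1-o(1)$.

Adding the second components of $U'$ and $V'$ gives $\phi'(\mathbf B)$. Since $\phi'$ is independent of $(\mathbf B,\Omega)$, any other member of the list has the same image with probability at most $2^{-n\delta}$. Thus a function of $(U',V',Q')$ equals $\mathbf B$ with probability $1-o(1)$. Applying $\psi$ letter by letter gives distortion at most $D+o(1)$. Let $n\to\infty$ and then $\delta\to0$. ∎

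**Remark 1:** Lemma 1(a) implies $H_w(U,V|Q)\le H_w(U|Q)+H_w(V|Q)$. So if $Q$ is independent of the source, the rate constraints hold whenever
$$R_1\ge H_w(U|Q)-H_w(U|X,Q),\qquad R_2\ge H_w(V|Q)-H_w(V|Y,Q).\tag{8}$$

**Remark 2:** For large $w_{\{0\}}$ we have $H_w=H$ and $K=\{0\}$. So Theorem 1 contains Fact 1, over every group.

**Theorem 2.** Consider the symmetric problem over any finite abelian group $G$.

(a) Every pair with $R_1,R_2\ge H(Z)$ and $R_1+R_2\ge H(Z)+\rho(Z)$ is achieved by Theorem 1. Every pair in $\mathcal R(Z)$ has $R_1,R_2\ge H(Z)$.

(b) If $P_Z$ has full support, then
$$\min\{R_1:\ (R_1,H(Z))\in\mathcal R(Z)\}=\rho(Z).$$
The same holds with the encoders exchanged.

(c) Suppose the differences of points in the support of $P_Z$ generate $G$. There is a $c>0$, depending on $G$ and $P_Z$, such that
$$c\,\big(\rho(Z)-H(Z)\big)\ \le\ \min_{\mathcal R(Z)}(R_1+R_2)-2H(Z)\ \le\ \rho(Z)-H(Z).$$
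In particular, $(H(Z),H(Z))$ is achievable if and only if $\rho(Z)=H(Z)$. For full support one may take $c=c_G\min_zP_Z(z)$, where $c_G>0$ depends only on $G$.

**Proof:** (a) Take $U=X$, $V=Y$ and $Q$ constant. Put $w_{qG}=v_q$ for an optimal solution of (7), and let the other weights be zero. The constraints in (7) say that $\{0\}$ is a minimizer in $H_w(Z)$. So $Z$ is recoverable from $\phi(\mathbf Z)=\phi(\mathbf Y)-\phi(\mathbf X)$. By Lemma 1(b), the diagonal of $G^2$ contains a minimizer $K$ for $H_w(X,Y)$, and then $[X,Y]_K$ determines $Z$.

Since $\mathbf X$ and $\mathbf Z$ are independent, Lemma 1(a) gives $H_w(X,Y)=H_w(X)+H(Z)$. Also $H_w(X)=H_w(Y)\le\lambda(G)=\rho(Z)$. Substitution in Theorem 1 proves the first assertion.

Now take any codes achieving $(R_1,R_2)$, with messages $M_1=f(\mathbf X)$ and $M_2=g(\mathbf Y)$. Fano's inequality, applied to each letter, gives $H(\mathbf Z|M_1,M_2)=o(n)$. Each message alone is independent of $\mathbf Z$, so $I(\mathbf Z;M_2|M_1)$ and $I(\mathbf Z;M_1|M_2)$ both equal $nH(Z)-o(n)$. Therefore
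$$\begin{aligned}H(M_2|M_1,\mathbf Z)&\le n(R_2-H(Z))+o(n),\\ H(M_1|M_2,\mathbf Z)&\le n(R_1-H(Z))+o(n),\end{aligned}\tag{9}$$
which proves the second assertion. We also record that
$$H(\mathbf Z\mid\mathbf X,g(\mathbf X+\mathbf Z))=o(n).\tag{10}$$

(b) Let $R_2=H(Z)$, and write $\beta_k$ for the left side of the inequality in Lemma 3. By (9), the middle term on its right side is $o(n)$ for each fixed $s$. Since $s$ can be arbitrarily large,
$$\beta_k\le nR_1+o(n)\qquad\text{for every fixed }k.\tag{11}$$

Fix $k_0\ge2$. The increments $\beta_{k+1}-\beta_k$ are nonnegative and sum to at most $n\log|G|$. As $\sum_{k\le k_0}1/k\ge\ln k_0$, some $k\le k_0$ satisfies
$$k(\beta_{k+1}-\beta_k)\le\frac{n\log|G|}{\ln k_0}.$$
Apply Lemma 2 to
$$\Phi(\mathbf x)=\big(g(\mathbf x+\mathbf T_1),\dots,g(\mathbf x+\mathbf T_k)\big)$$
for each value of $(\mathbf T_1,\dots,\mathbf T_k)$, and average. The three entropies in that lemma are bounded as follows.

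- The first averages to $\beta_k$.
- Each $\mathbf T+\mathbf T_l$ is uniform and independent of $(\mathbf T_1,\dots,\mathbf T_k)$. So the second averages to at most $k(\beta_{k+1}-\beta_k)$.
- The third is at most the left side of (10), because every fixed translate of $\mathbf X$ is uniform and independent of $\mathbf Z$.

With (11), letting $n\to\infty$ gives $\rho(Z)\le R_1+C_G\log|G|/\ln k_0$. Now let $k_0\to\infty$. Part (a) gives the reverse inequality. Exchanging the encoders replaces $Z$ by $-Z$, which leaves $\rho$ unchanged.

(c) The upper bound follows from (a). For the lower bound, put $E=R_1+R_2-2H(Z)$ and
$$\Lambda(\mathbf u)=H(g(\mathbf X+\mathbf u)\mid g(\mathbf X)).$$
Because $\mathbf X$ is uniform, $\Lambda(\mathbf u+\mathbf v)\le\Lambda(\mathbf u)+\Lambda(\mathbf v)$, and
$$\Lambda(\mathbf z-\mathbf z')\le H(g(\mathbf X+\mathbf z)\mid f(\mathbf X))+H(f(\mathbf X)\mid g(\mathbf X+\mathbf z')).$$
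By (9), $\mathbb E\Lambda(\mathbf Z-\mathbf Z')\le nE+o(n)$ for *any* coupling of two copies of $\mathbf Z$.

By hypothesis, some $t$-fold convolution $P$ of $P_Z$ has full support. A vector of law $P^n$ is a sum of $t$ copies of $\mathbf Z$. Hence $\mathbb E\Lambda(\mathbf B-\mathbf B')\le tnE+o(n)$ for any coupling of two vectors of law $P^n$.

Let $k=\lceil1/\min P\rceil$, and write $P=\frac1k\mathrm{Unif}+(1-\frac1k)P'$ with $P'$ a distribution. Give each coordinate an independent uniform label in $\{1,\dots,k\}$. Let $\mathbf T^{(l)}$ agree with $\mathbf T$ on the coordinates labeled $l$ and vanish elsewhere. Independently of $\mathbf T$, draw the letters of $\mathbf B$ uniformly on those coordinates and from $P'$ elsewhere. Both $\mathbf B$ and $\mathbf B+\mathbf T^{(l)}$ have law $P^n$, so $\mathbb E\Lambda(\mathbf T^{(l)})\le tnE+o(n)$. Summing over $l$ gives
$$\mathbb E\Lambda(\mathbf T)\le ktnE+o(n).$$
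Lemma 2 with $\Phi=g$, together with (10), now yields
$$\rho(Z)\le R_2+C_GktE\le H(Z)+(1+C_Gkt)E.$$
For full support we can take $t=1$, which gives the stated form of $c$. ∎

**Remark 3:** The hypothesis of (c) loses no generality. If the differences generate a proper subgroup, both encoders know the coset of $X$, and the problem reduces to the symmetric problem over that subgroup.

**Remark 4:** Full support cannot be dropped from (b). Over $\mathbb Z_8$, let $P_Z(0)=P_Z(4)=0.45$ and $P_Z(1)=0.1$. Then $\rho(Z)\ge2.7$ by Corollary 3 below. Let both encoders send binary syndromes of their lowest bits at rate $h(0.1)$ and of their highest bits at rate $0.9$. Let the first also send the indicator of $X\equiv3\pmod 4$. The decoder learns the positions where $Z=1$, then the carries into the highest bit, and then $Z$. Here $R_2=H(Z)$ and $R_1=H(Z)+h(1/4)<2.2$.

## 7 Special Cases

### 7.1 The Krithivasan–Pradhan Region

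**Corollary 1.** $\mathcal{RD}_{KP}\subseteq\mathcal{RD}_{\rm new}$ for every source and distortion measure. The inclusion can be strict.

**Proof:** Let $U,V\in G$ be as in (1). Let $\ell_{1j}$ be the minimum in the $j$th term of (1), and let $\ell_{2j}$ be its analogue for the second encoder. Use the auxiliary variables $U^*=(U,U,0)$ and $V^*=(V,0,V)$ in $G^3$. A weight on the kernel of the projection onto a cyclic summand produces a syndrome of that digit. For each $j$ we choose these syndromes as follows.

If $\ell_{1j}=\ell_{2j}=\overline H(\tilde Z_j|\tilde Z_{<j})$, take a syndrome of this rate on digit $j$ of the first copy of $G$. By (6), $\tilde Z_j$ is recoverable from the sum of the two syndromes and $\tilde Z_{<j}$.

Otherwise, take syndromes of rates $\ell_{1j}$ and $\ell_{2j}$ on digit $j$ of the second and third copies. By (6), one of the two digits, say $U_j$, is recoverable given $\tilde Z_{<j}$. Either $V_j$ is recoverable too, or $\ell_{2j}=\overline H(\tilde Z_j|\tilde Z_{<j})$. In the latter case, knowledge of $U_j$ converts the syndrome of $V_j$ into one of $\tilde Z_j$. In both cases $\tilde Z_j$ is recoverable.

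By the chain rule $U+V$ is recoverable. By Lemma 1(b), it is a function of $[U^*,V^*]_K$ for some minimizer $K$. Lemma 1(a), the chain rule and (6) give
$$H_w(U^*)\le\sum_j\ell_{1j},\qquad H_w(U^*|X)\ge\sum_j\min\{\ell_{1j},\ \underline H(U_j|X,U_{<j})\}.$$
Moreover,
$$\ell_{1j}\ge H(U_j|X,Y,V,U_{<j})=H(U_j|X,U_{<j})\ge\underline H(U_j|X,U_{<j}).\tag{12}$$
Hence (1) implies (8), and likewise for the second encoder. Strictness is Proposition 2 below. ∎

### 7.2 Quasi Group Codes

**Corollary 2.** Theorem 1 contains the rates of Fact 2.

**Proof:** Fix an integer $k\ge\max\{t,1\}$. Take $k$ independent triples, independent of the source. Each is a copy of $(Q,W_1,W_2)$ with probability $t/k$, and is $(*,0,0)$ otherwise. Let their first components form the time-sharing variable. Append their second components to $X$ to form $U$, and their third components to $Y$ to form $V$. Thus $G=\mathbb Z_{p^r}^{k+1}$.

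Put $w_{\{0\}}=1$, with the other weights zero. Every subgroup of $G$ of exponent $p^{r-i}$ lies in $p^iG$. So (5) holds with $\ell=r\log p$ and with $[\cdot]_i$ taken componentwise. Condition (2) then says that $U+V$ is recoverable.

Conditioning on $W_2$ shows that $H(W_1|[W_1]_i,Q)\le H(W|[W]_i,Q)$. By (2) and (5), the subtracted term in the first bound of (8) therefore equals $tH(W_1|Q)$. The other term is at most $r\log p$. The second encoder is treated in the same way. ∎

### 7.3 The Körner–Marton Rates

**Corollary 3.** Over $\mathbb Z_{p^r}$ we have $\rho(Z)=\overline H(Z)$. Thus, for $P_Z$ of full support, the corner points of $\mathcal R(Z)$ are $(\overline H(Z),H(Z))$ and $(H(Z),\overline H(Z))$.

**Proof:** In (7), the variable $v_{p^s}$ has cost $s\log p$. Its coefficient in the constraint for $K=p^iG$ is $|s-i|^+\log p$. Since $|s-i|^+/s\le(r-i)/r$, it is optimal to use only $s=r$. ∎

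Over $\mathbb Z_4$, the sum rate $H(Z)+\overline H(Z)$ had already been achieved with transversal group codes (see [8]). The new content in that case is the converse.

**Corollary 4.** The pair $(H(Z),H(Z))$ lies in $\mathcal R(Z)$ for every $P_Z$ on $G$ if and only if the exponent of $G$ is squarefree.

**Proof:** If the exponent is squarefree, all digits have prime order. Then (1) and the chain rule give the rate $H(Z)$ for each encoder.

Otherwise, for some prime $p$ there is a subgroup $K\le pG$ of order $p$. We have $e_{qG}(K)\le p$ for all $q$, and $e_{qG}(K)=1$ if $q=p$ or $p\nmid q$. Hence
$$\rho(Z)\ge\frac{\log 2p}{\log p}\,H(Z|[Z]_K).$$
This exceeds $H(Z)$ for distributions of full support close to the uniform distribution on $K$. Apply Theorem 2(c). ∎

## 8 Examples

### 8.1 A Quaternary Difference

Consider the symmetric problem over $\mathbb Z_4$ with $Z=B_1+2B_2$. Here $B_1,B_2$ are independent bits with means $\epsilon$ and $\gamma$, where $0<\epsilon<\gamma\le\frac12$. Put $a=h(\epsilon)$ and $b=h(\gamma)$. Then $H(Z)=a+b$ and $\rho(Z)=2b$. We call $E=R_1+R_2-2H(Z)$ the *excess* of a rate pair.

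**Proposition 1.**

(a) Theorem 1 achieves $E=\dfrac{2\epsilon}{b-\epsilon}\,(b-a)$.

(b) There is an absolute constant $c_0>0$ such that every rate pair in Fact 2 has $E\ge c_0(b-a)$.

(c) Fix $\epsilon\le\frac14$, and let $\gamma$ be sufficiently close to $\epsilon$. In (1), let $U,V$ be one-to-one functions of $X,Y$ with values in any abelian group of order at most 16, such that $U+V$ determines $Z$. Then $E\ge b-a$.

The factor in (a) tends to zero with $\epsilon$, so the improvement in the excess is by an unbounded factor. Part (b) covers all auxiliary variables. Part (c) covers the choices that [1] uses for lossless reconstruction, and does not cover randomized test channels.

**Proof:** Parts (b) and (c) are proved in Appendix D. For (a), write $X=X_1+2X_2$ and $Y=Y_1+2Y_2$ in bits. Let $Q$ be an independent bit with mean $\theta=(b-a)/(b-\epsilon)$, which lies in $[0,1]$. In $\mathbb Z_4\oplus\mathbb Z_2$, take
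$$(U,V)=\begin{cases}\big((X,0),(Y,0)\big),&Q=0,\\ \big((X_1,X_2),(Y_1,Y_2)\big),&Q=1.\end{cases}$$
The difference $V-U=(D_1,D_2)$ satisfies $Z=D_1+2D_2$.

When $Q=1$, $D_1$ is zero if $B_1=0$ and is a uniform sign if $B_1=1$. In that case also $D_2=B_2+1\{D_1=-1\}$. Hence
$$H([D_1]_1|Q)=a,\qquad H(D_1|[D_1]_1,Q)=\theta\epsilon+(1-\theta)b=a,\qquad H(D_2|D_1,Q)=\theta b.$$
By (6), syndromes of rates $2a$ and $\theta b$ on the two digits make $V-U$ recoverable. By (8), each encoder needs at most $2a+\theta b=a+b+\theta\epsilon$ bits. ∎

Up to relabeling, the case $\epsilon=0.1$, $\gamma=0.4$ is the example of [8]. The sum rates are as follows.

| Scheme | Sum rate |
|---|---|
| Group codes over $\mathbb Z_4$ [1] | 3.884 |
| Slepian–Wolf | 3.440 |
| Either corner point of Theorem 2 | 3.382 |
| Quasi group codes, as reported in [8] | 3.34 |
| Bound (1) over $\mathbb Z_3\oplus\mathbb Z_2$ | 3.080 |
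| Proposition 1(a) | **2.995** |
| $2H(Z)$, not achievable by Theorem 2(c) | 2.880 |

The fifth row uses the digits $Y_1-X_1 \bmod 3$ and $Y_2-X_2\bmod 2$, at rate $a+b+\epsilon$ per encoder. This embedding is not used in [1] or [8]. The table also shows that the segment joining the two corner points need not lie on the boundary of $\mathcal R(Z)$.

### 8.2 A Source with a Common Component

The next example separates Theorem 1 from all of $\mathcal{RD}_{KP}$, with no restriction on auxiliary variables or groups. Its mechanism, in which one encoder must know the other's quantization error, is due to [4].

Let $X$ be uniform on $\mathbb Z_3$. Let $Y=(X,B)$, where $B=(B_1,B_2)$ is uniform on $\{0,1\}^2$ and independent of $X$. The decoder outputs $(\hat X,\hat B)\in\mathbb Z_3\times\{0,1\}$. The distortion is 0 if $\hat X\ne X$ and $\hat B=B_{\hat X-X}$, and is 1 otherwise.

**Proposition 2.** The triple $(\log\frac32,1,0)$ lies in $\mathcal{RD}_{\rm new}$ but not in $\mathcal{RD}_{KP}$.

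**Proof:** Take $X_0=X$, $Q$ uniform on $\mathbb Z_3\setminus\{X\}$, $U$ constant and $V=B_{Q-X}$. Let the decoder output $(Q,V)$. By Remark 2, the constraints are $R_1\ge0$, $R_2\ge1$ and $R_1+R_2\ge\log3$. The second claim is proved in Appendix E. ∎

## 9 Conclusion

A formula for the entropy of a random syndrome yields an inner bound that strictly contains those based on nested group codes and on quasi group codes. For symmetric sources of full support over any finite abelian group, it is optimal at both corners of the rate region. One encoder can avoid the subgroup penalty, but the other must then pay it in full.

When $\rho(Z)=H(Z)$, Theorem 2 gives the whole region. When $\rho(Z)>H(Z)$, the boundary between the corners remains open. As in [1], we have no cardinality bounds for the auxiliary variables of the general inner bound.

# Appendix

## A The Entropy of a Random Syndrome

We prove Lemma 1. For $K\le G^t$, let $J_N(K)\le\mathbb T^t$ be generated by the vectors $(\chi(k_1),\dots,\chi(k_t))$, where $k\in K$ and $\chi$ is a character of $G/N$. Its annihilator consists of the $c\in\mathbb Z^t$ with $\sum_ic_ik_i\in N$ for all $k\in K$. So $|J_N(K)|=e_N(K)$.

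Every character of $(G/N)^n$ maps $K^n$ into $J_N(K)$. Hence $|\phi(K^n)|\le2^{n\lambda(K)+O(1)}$ for every realization of $\phi$, and
$$H(\phi(\mathbf A),[\mathbf A]_K\mid\mathbf S,\phi)\le n\big(H([A]_K|S)+\lambda(K)\big)+O(1).\tag{13}$$
This gives the upper bound in (a).

Suppose the letters of a sequence $\mathbf a$ generate $K$. Evaluation at $\mathbf a$ is a homomorphism from the character group of $(G/N)^n$ onto $J_N(K)$. So a uniform character vanishes at $\mathbf a$ with probability $1/e_N(K)$, and
$$P(\phi(\mathbf a)=0)\le2^{-n\lambda(K)}.$$

We now use the collision estimate familiar from universal hashing. Let $\mathbf A'$ be a conditionally independent copy of $\mathbf A$ given $\mathbf S$. Apply Jensen's inequality to the average over $\phi$, and split according to the subgroup generated by the letters of $\mathbf A'-\mathbf A$. This gives
$$\begin{aligned}
H(\phi(\mathbf A)|\mathbf S,\phi)&=-\mathbb E\log P\big(\phi(\mathbf A')=\phi(\mathbf A)\mid\mathbf A,\mathbf S,\phi\big)\\
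&\ge-\mathbb E\log\sum_KP([\mathbf A]_K\mid\mathbf S)\,2^{-n\lambda(K)}\\
&\ge\mathbb E\min_K\big\{-\log P([\mathbf A]_K\mid\mathbf S)+n\lambda(K)\big\}-O(1).
\end{aligned}$$
For each of the finitely many $K$, $-\frac1n\log P([\mathbf A]_K|\mathbf S)$ converges in mean to $H([A]_K|S)$. This proves (a).

If $K$ is a minimizer, subtracting (a) from (13) shows that $[A]_K$ is recoverable. The same then holds for every larger subgroup.

Conversely, suppose $[A]_K$ is recoverable. Apply (a) once with side information $S$ and once with $([A]_K,S)$. The chain rule gives
$$H_w(A|S)=H([A]_K|S)+H_w(A\mid[A]_K,S)=\min_{K'}\big\{H([A]_{K\cap K'}|S)+\lambda(K')\big\}.$$
Since $\lambda(K\cap K')\le\lambda(K')$, some $K\cap K'$ is a minimizer in (4). ∎

## B Nearly Invariant Partitions

We prove Lemma 2. Let $\tau$ and $\sigma$ be the two entropies in the brackets, in that order. Let $m$ be the exponent of $G$.

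*Step 1: the cells are close to one subgroup.* Put $\mathbf X'=\mathbf X+\mathbf T$, $M=\Phi(\mathbf X)$ and $M'=\Phi(\mathbf X')$. The vectors $\mathbf X,\mathbf X',\mathbf T$ are pairwise independent, so
$$H(\mathbf X'-\mathbf X\mid M,M')=H(\mathbf T,M,M')-2H(M)=H(\mathbf X|M)+\tau.$$
Let $\mathbf X_\mu$ be uniform on the cell $\Phi^{-1}(\mu)$. The identity says that $d_R[\mathbf X_\mu;\mathbf X_{\mu'}]$ has mean $\tau$ when $\mu,\mu'$ are drawn independently from the law of $M$.

We pass to a single subgroup as in [14, Corollary 5.5]. Choose $\mu_0$ with $\mathbb E_\mu d_R[\mathbf X_\mu;\mathbf X_{\mu_0}]\le\tau$. Some cell is then within distance $\tau$ of $\mathbf X_{\mu_0}$. Fact 3 gives a subgroup $C\le G^n$ with $d_R[\mathbf X_{\mu_0};U_C]\le cm^3\tau$. By the triangle inequality,
$$\mathbb E_\mu d_R[\mathbf X_\mu;U_C]\le(cm^3+1)\tau.$$

Let $\varphi:G^n\to G^n/C$ be the quotient map. By (3), the left side equals
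$$H(\varphi(\mathbf X)|M)+\tfrac12\big(H(M)-H(\varphi(\mathbf X))\big)=\tfrac12\big(H(\varphi(\mathbf X)|M)+H(M|\varphi(\mathbf X))\big).$$
So both conditional entropies on the right are at most $c_1\tau$, where $c_1=2(cm^3+1)$. Since $\mathbf Y$ is also uniform, it follows that
$$\log|G^n/C|\le H(M)+c_1\tau,\qquad \sigma':=H(\mathbf Z|\varphi(\mathbf Z))=H(\mathbf Z|\mathbf X,\varphi(\mathbf Y))\le\sigma+c_1\tau.\tag{14}$$

*Step 2: the subgroup gives a feasible point of (7).* Write $G^n/C\cong\bigoplus_{q\mid m}\mathbb Z_q^{k_q}$. A homomorphism $G^n\to\mathbb Z_q$ vanishes on $(qG)^n$. It therefore maps $K^n$ onto a cyclic group whose order divides $e_{qG}(K)$. Hence, for every $K\le G$,
$$nH(Z|[Z]_K)\le\sigma'+H(\varphi(\mathbf Z)\mid[\mathbf Z]_K)\le\sigma'+\sum_qk_q\log e_{qG}(K).$$

For $K\neq\{0\}$ we have $e_{mG}(K)\ge2$. So the numbers $v_q=k_q/n$ become feasible in (7) once $\sigma'/n$ is added to $v_m$. Thus
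$$n\rho(Z)\le\log|G^n/C|+\sigma'\log m,$$
and (14) completes the proof. ∎

## C From Source Shifts to Uniform Shifts

We prove Lemma 3. The argument compares two motions on a torus with steps of size about $s^{-2}$. A random walk stays near its starting point for $s^3$ steps, while one step repeated $s^2$ times reaches a uniform point. Comparisons of diffusive and linear motion are familiar from the theory of Markov type [17].

For $\mathcal S\subseteq G^n$, put
$$F(\mathcal S)=H\big(g(\mathbf X+\mathbf u):\mathbf u\in\mathcal S\big),\qquad F(\mathcal S|\mathcal S')=F(\mathcal S\cup\mathcal S')-F(\mathcal S').$$
The function $F$ is monotone, submodular, translation invariant and bounded by $L=n\log|G|$. In particular,
$$F(\mathcal S|\mathcal S')\le\sum_{\mathbf u\in\mathcal S}F(\mathbf u|\mathcal S'),\qquad F(\mathcal S|\mathcal S'')\le F(\mathcal S|\mathcal S')+F(\mathcal S'|\mathcal S'').\tag{15}$$
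Along a sequence of independent, identically distributed points, the expected increments of $F$ are nonincreasing and sum to at most $L$. For such points,
$$\mathbb EF(\mathbf u_{l+1}|\mathbf u_1,\dots,\mathbf u_l)\le L/l.\tag{16}$$

*Step 1: choice of a scale.* Divide $\mathbb T$ into $|G|$ equal arcs, labeled by the elements of $G$. Let $\pi:\mathbb T^n\to G^n$ record the labels. Let $\xi$ be uniform on $[-\frac1{4s^2},\frac1{4s^2}]^n$, and let $\omega_j$ be a sum of $j$ independent copies of $\xi$.

Put $J=s^3$. A *$j$-sample at* $\theta\in\mathbb T^n$ is the set formed by $J^j$ independent draws of $\pi(\theta+\omega_j)$. All samples below are drawn independently, given their centers.

Let $\theta$ be uniform, and let $\alpha_j$ be the expected value of $F$ on a $j$-sample at $\theta$. Since $0\le\alpha_j\le L$, there is a $j$ with $0\le j<J$ and
$$\alpha_{j+1}-\alpha_j\le L/J.$$
Fix this $j$.

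*Step 2: one step.* Let $\xi$ be independent of $\theta$. Take $j$-samples $\mathcal S^\pm$ at $\theta\pm\xi$, and a $(j+1)$-sample $\mathcal S$ at $\theta$. Given $\theta$ alone, each single draw in $\mathcal S^+$ or $\mathcal S^-$ is independent of $\mathcal S$ and has the law of $\pi(\theta+\omega_{j+1})$. By (15) and (16),
$$\mathbb EF(\mathcal S^+\cup\mathcal S^-|\mathcal S)\le2J^j\cdot\frac{L}{J^{j+1}}=\frac{2L}J.$$
Since $\theta-\xi$ is uniform, $\mathbb EF(\mathcal S^-)=\alpha_j$. Therefore
$$\mathbb EF(\mathcal S^+|\mathcal S^-)\le\alpha_{j+1}+\frac{2L}J-\alpha_j\le\frac{3L}J.\tag{17}$$

*Step 3: repeating the step.* For $0\le t\le s^2$, let $\mathcal S_t$ be a $j$-sample at $\theta+2t\xi$. The pair $(\theta+(2t+1)\xi,\ \xi)$ has the same law as $(\theta,\xi)$. So $(\mathcal S_t,\mathcal S_{t+1})$ has the same law as $(\mathcal S^-,\mathcal S^+)$. By (15) and (17),
$$\mathbb EF(\mathcal S_{s^2}|\mathcal S_0)\le s^2\cdot\frac{3L}J=\frac{3L}s.$$

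The vector $2s^2\xi$ is uniform on $\mathbb T^n$ and independent of $(\theta,\mathcal S_0)$. Hence the first draw in $\mathcal S_{s^2}$ is uniform on $G^n$ and independent of $\mathcal S_0$. By monotonicity, $\mathbb EF(\mathbf T|\mathcal S_0)\le3L/s$. Using (15) again,
$$\mathbb EF(\{\mathbf T_1,\dots,\mathbf T_k\})\le\alpha_j+\frac{3kL}s.\tag{18}$$
The left side of (18) is the left side of the lemma.

*Step 4: bounding $\alpha_j$.* The vector $\pi(\theta+\omega_j)-\pi(\theta)$ has independent letters with a common law $\nu$. A letter can be nonzero only if the displacement crosses an endpoint of an arc. A coordinate of $\omega_j$ has mean absolute value at most $\sqrt J/(4s^2)$, so
$$1-\nu(0)\le\frac{|G|}{4\sqrt s}.$$

Thus convolution by $\nu$ tends to the identity on $\mathbb R^G$ as $s\to\infty$, uniformly in $j$ and $n$. For $s\ge s_0(P_Z)$, the equation $\nu*\mu=P_Z$ therefore has a solution $\mu$ that is close enough to $P_Z$ to be positive. This is where full support is used. The entries of $\mu$ sum to 1.

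Let $\mathbf Z'$ have law $\mu^n$, independently of everything else. The translate $\mathcal S_0-\pi(\theta)+\mathbf Z'$ consists of $J^j$ draws, each with marginal law $P_Z^n$. For every set $\mathcal S$,
$$F(\mathcal S)\le H(f(\mathbf X))+\sum_{\mathbf u\in\mathcal S}H(g(\mathbf X+\mathbf u)\mid f(\mathbf X)).$$
Applying this to the translate, and using translation invariance, gives
$$\alpha_j\le H(f(\mathbf X))+J^jH(g(\mathbf X+\mathbf Z)\mid f(\mathbf X),\mathbf Z).$$
Since $J^j\le s^{3s^3}$, the lemma follows from (18). ∎

## D The Earlier Bounds on the Quaternary Example

*Proof of Proposition 1(b).* For independent $W_1,W_2\in\mathbb Z_4$ with sum $W$, put
$$\Gamma=H(W)-2H(W|[W]_1),\qquad \Delta=2H(W)-H(W_1)-H(W_2)=2d_R[W_1;-W_2].$$
We claim that $\Gamma\le c_2\Delta$ for an absolute constant $c_2$. By Fact 3, there is a subgroup $C$ with $d_R[W_l;U_C]=O(\Delta)$ for $l=1,2$.

- If $C=\mathbb Z_4$, then (3) gives $\Gamma=2H([W]_1)-H(W)\le2-H(W_1)=O(\Delta)$.
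- If $C\subseteq\{0,2\}$, then (3) gives $H([W_l]_C)\le2d_R[W_l;U_C]$. Hence $\Gamma\le H([W]_1)\le H([W_1]_C)+H([W_2]_C)=O(\Delta)$.

This proves the claim. It remains true when $\Gamma$ and $\Delta$ are conditioned on $Q$, as they are from now on.

Let $\eta=2-a-b-tH(W|Q)\ge0$ be the slack in (2) for $i=0$. The rates of Fact 2 have $E=2\eta+t\Delta$. Condition (2) for $i=1$ gives $t\Gamma\ge b-a-\eta$. Therefore
$$b-a\le\eta+c_2t\Delta\le\max\{\tfrac12,c_2\}\,E.\qquad∎$$

*Proof of Proposition 1(c).* There are finitely many choices of group, embedding, digit order, and term selected in each minimum of (1). It suffices to treat one fixed choice.

Write $U_j=u_j(X)$ and $V_j=v_j(Y)$. Let $A_j\in\{\tilde Z_j,U_j\}$ and $A_j'\in\{\tilde Z_j,V_j\}$ be the selected variables. The subtracted terms in (1) vanish. Also
$$\sum_jH(A_j'|X,\tilde Z_{<j})=H(Y|X)=H(Z),$$
and symmetrically for the first encoder. So the least excess for this choice is
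$$\sum_j\big[I(A_j;Y|\tilde Z_{<j})+I(A_j';X|\tilde Z_{<j})\big]\tag{19}$$
plus the nonnegative differences $\overline H-H$ of the selected terms.

If (19) is positive at $\gamma=\epsilon$, then by continuity it exceeds $b-a$ for $\gamma$ near $\epsilon$. So suppose it vanishes at $\gamma=\epsilon$. There
$$P_Z=\big((1-\epsilon)^2,\ \epsilon(1-\epsilon),\ \epsilon(1-\epsilon),\ \epsilon^2\big).$$
As $\epsilon\le\frac14$, the probability of a subset of $\mathbb Z_4$ determines whether it contains 0 and whether it contains 3. Hence, if a function $\zeta(X,Z)$ is independent of $X$, then $\zeta(x,0)$ and $\zeta(x,3)$ do not depend on $x$. The same holds with $Y$ in place of $X$.

We show by induction that $\tilde Z_j=\chi_j(Z)+\text{const}$ for a homomorphism $\chi_j$. If this holds for the earlier digits, then $\tilde Z_{<j}$ is independent of $X$. The vanishing of (19) makes $A'_j$ independent of $X$ as well.

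- If $A_j'=V_j$, it follows that $v_j$ is constant.
- If $A_j'=\tilde Z_j$, it follows that $u_j(x)+v_j(x)$ and $u_j(x)+v_j(x+3)$ are constant. Since 3 generates $\mathbb Z_4$, $v_j$ is a homomorphism plus a constant, and $\tilde Z_j$ has the asserted form.

The same alternatives hold for the first encoder. If neither encoder selects $\tilde Z_j$, then both $u_j$ and $v_j$ are constant, and we take $\chi_j=0$. This completes the induction. The resulting identities do not depend on $\gamma$.

The digits determine $Z$, so some $\chi_j$ is injective. Take the first such $j$. Its digit group is $\mathbb Z_{2^r}$ with $r\ge2$. The map $v_j$ is not constant, so $A_j'=\tilde Z_j$. The earlier digits are functions of $[Z]_1$. Therefore
$$\overline H(\tilde Z_j|\tilde Z_{<j})\ge rH(\tilde Z_j\mid[\tilde Z_j]_{r-1},\tilde Z_{<j})=rb\ge2b,$$
while $H(\tilde Z_j|\tilde Z_{<j})\le a+b$. So $E\ge b-a$. ∎

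## E Strictness of the Inclusion

We first derive two consequences of (1) that hold for every source. Define the selected variables $A_j,A_j'$ as in Appendix D. Let $\mathcal I$ be the set of stages at which the second encoder selects $V_j$. Put $\Theta_j=(U_j,V_j)$ for $j\in\mathcal I$, and $\Theta_j=\tilde Z_j$ otherwise. Then $\Theta$ is equivalent to $(A',U_{\mathcal I})$, and it determines the reconstruction. We claim that
$$R_2\ge I(Y;V|X)+I(X;\Theta|U_{\mathcal I}),\qquad R_1+R_2\ge I(X,Y;\Theta).\tag{20}$$

Replacing $\overline H$ and $\underline H$ by $H$ can only lower the rates. Since $\tilde Z_{<j}$ is a function of $(A'_{<j},U_{\mathcal I})$, we get $R_2\ge H(A'|U_{\mathcal I})-H(V|Y)$. Also $H(A'|X,U_{\mathcal I})\ge H(A'|X,U)=H(V|X)$. This gives the first inequality.

For the second, note that $H(\Theta_j|X,Y,\Theta_{<j})$ is at least $H(U_j|X,U_{<j})+H(V_j|Y,V_{<j})$ if $j\in\mathcal I$, and at least $H(V_j|Y,V_{<j})$ otherwise. So $I(X,Y;\Theta_j|\Theta_{<j})$ is at most the sum of the two encoders' $j$th rate terms in the first case. In the other case it is at most the second encoder's term. All rate terms are nonnegative by (12), so summing over $j$ proves (20).

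Now suppose that convex combinations of such schemes approach $(\log\frac32,1,0)$ in the example of Section 8.2. Below, all information quantities are conditioned on the time-sharing variable, and all functions may depend on it. Inequalities (20) still hold.

Given $X$ and the output, $B$ lies in a known set of two elements with probability $1-o(1)$. So
$$I(B;V|X)=I(B;U,V|X)\ge I(B;\Theta|X)\ge1-o(1).$$
Together with (20), this gives
$$H(B|X,V)=1+o(1),\qquad I(X;\Theta|U_{\mathcal I})=o(1),\qquad I(X;\Theta)\le\log\tfrac32+o(1).\tag{21}$$

Thus $H(X|\Theta)\ge1-o(1)$, while $P(X=\hat X)=o(1)$. So the conditional law of $X$ given $\Theta$ approaches, in probability, the uniform law on $\mathbb Z_3\setminus\{\hat X\}$. By (21) and Pinsker's inequality, so does its conditional law given $U_{\mathcal I}$. Hence $\hat X$ equals a function of $U$ with probability $1-o(1)$.

In the same way, the conditional law of $B$ given $(X,U,V)$ approaches the uniform law on $\{B_{\hat X-X}=\hat B\}$. This conditional law depends only on $(X,V)$, and the set identifies $\hat X-X$. Hence $\hat X$ also equals a function of $(X,V)$ with probability $1-o(1)$.

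Since $U$ and $V$ are independent given $X$, it follows that $\hat X$ equals a function of $X$ with probability $1-o(1)$. This function may be taken to have no fixed point, so it is not constant. Therefore
$$I(X;\Theta)\ge I(X;\hat X)\ge h(1/3)-o(1).$$
As $h(1/3)>\log\frac32$, this contradicts (21). ∎
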